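\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PM}{\operatorname{pm}}
\newcommand{\Ga}{\operatorname{Gamma}}
\newcommand{\Pois}{\operatorname{Pois}_1}

\title{\bf Hierarchical Mixtures of Finite Mixtures with Dependent Weights: a Dichotomy for the Partition Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian clustering of grouped data rests on the law of a random partition. For hierarchical mixtures of finite mixtures, Colombi, Argiento, Camerlenghi and Paci expressed this law as an integral with one dimension per group, assuming that the unnormalized weights are independent across groups. We drop that assumption and determine how far a tractable formula extends. In three cases the law reduces to one-dimensional integrals and can be computed in time polynomial in the sample size, the number of groups and the number of digits. These cases are independent weights, gamma weights with a shared random shape, and equal weights. Our main result is that there is no fourth case. For every other law of the weights that is exchangeable across groups and satisfies a tail condition, evaluating the partition probability is \#P-hard, even with at most six observations per group. This covers the compound weights proposed by those authors as an extension of their model. For compound gamma weights a randomized approximation scheme nevertheless exists, whereas for another fixed prior even approximation within an exponential factor is NP-hard.
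\end{abstract}

\noindent{\it Keywords:} Computational complexity, Dependent weights, Finite point processes, Model-based clustering, Partial exchangeability.

\section{Introduction}

When observations fall into $d$ groups, a mixture model can link the groups by giving them common components and different weights. The resulting clustering is governed by the partially exchangeable partition probability function (pEPPF), from which predictive rules and marginal samplers are derived; see Camerlenghi et al.\ (2019) and Franzolini et al.\ (2025). A manageable pEPPF is therefore one of the main reasons to prefer one prior to another.

Colombi et al.\ (2023) introduced the Vector of Normalized Independent Finite Point Processes (Vec-NIFPP), a multi-group version of the prior of Argiento and De Iorio (2022). Their Theorem 1 gives its pEPPF as a $d$-dimensional integral, under the assumption that the $d$ unnormalized weights of each component are independent. Gamma weights yield the Hierarchical Mixture of Finite Mixtures (HMFM), for which Colombi et al.\ (2025) work with a series in place of the integral. Independence has a price: the size of a component in one group does not inform its size in another, given the number of components. The discussion in Colombi et al.\ (2023) accordingly proposes to multiply the weights by a shared factor, as in the compound random measures of Griffin and Leisen (2017).

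Writing a $d$-dimensional integral for dependent weights is easy, using the auxiliary variables of James et al.\ (2009); Griffin and Leisen (2017) do so for Poisson processes. The question is whether the integral can be evaluated when $d$ is large. The closest positive result is that of Catalano and Del Sole (2025), who reduce the nonstandard sampling steps for a hierarchical gamma random measure to a dimension that does not grow with $d$. We know of no earlier description of the weight laws that admit an efficient formula.

We give such a description. Theorem~\ref{thm:peppf} reduces the pEPPF to one-dimensional integrals, with a polynomial-time algorithm, for three classes. The first is the whole Vec-NIFPP family. The second is a finite analogue of the gamma hierarchy of Catalano and Del Sole, and it contains the HMFM. The third pools the groups. Theorem~\ref{thm:hard}, the main result, shows that this list is complete among exchangeable weight laws satisfying a tail condition: for each remaining law, the pEPPF encodes the number of perfect matchings of a graph. No parametric form, density or computability is assumed of that law.

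The dividing line is a rank-one condition, as in the dichotomy of Bulatov and Grohe (2005) for graph homomorphisms. Their theorem does not apply here, since our latent variables range over infinite spaces and normalization couples every group to every component. We remove the effect of this coupling by subtracting the probabilities of two partitions built from the parity gadget of Cai et al.\ (1992). The idea of using that gadget to isolate one term in a counting problem comes from Curticapean (2024).

Section~\ref{sec:model} defines the model and the computational problem. Section~\ref{sec:results} states the dichotomy. Section~\ref{sec:conseq} treats compound weights, prediction and approximation, and Section~\ref{sec:disc} lists what remains open. All proofs are in the Supplementary materials.

\section{Finite mixtures with dependent weights}\label{sec:model}

Let $M\sim q_M$ be a positive integer. Given $M$, let the atoms $\tau_1,\dots,\tau_M$ be i.i.d.\ from a diffuse law $P_0$. Independently, let the vectors $(S_{1,k},\dots,S_{d,k})$, $k=1,\dots,M$, be i.i.d.\ copies of $(S_1,\dots,S_d)\sim H$, where $H$ is any law on $(0,\infty)^d$. Put
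\[
P_j=\sum_{k=1}^M\frac{S_{j,k}}{T_j}\,\delta_{\tau_k},\qquad T_j=\sum_{k=1}^M S_{j,k},\qquad j=1,\dots,d .
\]
The following classes will play a special role. Gamma laws are parametrized by shape and rate.
\begin{itemize}
\item[(I)] $S_1,\dots,S_d$ are independent.
\item[(G)] Given a positive random variable $\xi$, the $S_j$ are independent $\Ga(\gamma_j\xi,\beta)$, where $\gamma_j$ and $\beta$ are positive constants.
\item[(E)] $S_1=\dots=S_d=\xi$ for a positive random variable $\xi$.
\end{itemize}
Class (I) is the Vec-NIFPP, and class (G) with constant $\xi$ gives the weights of the HMFM.

\subsection{Clustering}

Draw $n_j\ge1$ observations from each $P_j$, and write $\bm n=(n_1,\dots,n_d)$ and $n=\sum_jn_j$. Ties divide the sample into $K$ clusters. Let $A=(n_{j,k})$ be the $d\times K$ matrix of counts, with rows indexed by groups and columns $\bm a_1,\dots,\bm a_K$ indexed by clusters. The pEPPF $\Pi(A)$ is the probability of any one partition with these counts. Assigning distinct components to the clusters gives
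\begin{equation}\label{eq:Z}
\Pi(A)=\sum_{m\ge K}q_M(m)\frac{m!}{(m-K)!}\,Z_m(A),\qquad
Z_m(A)=\E\Bigl[\prod_{j=1}^d\prod_{k=1}^K\Bigl(\frac{S_{j,k}}{T_j}\Bigr)^{n_{j,k}}\Bigm| M=m\Bigr].
\end{equation}
We use the notation
\[
\kappa(\bm u,\bm a)=\E\Bigl[\prod_{j=1}^dS_j^{a_j}e^{-u_jS_j}\Bigr],\quad
\psi(\bm u)=\kappa(\bm u,\bm 0),\quad
\Psi_K(x)=\sum_{m\ge K}q_M(m)\frac{m!}{(m-K)!}\,x^{m-K},
\]
and write $\kappa_j,\psi_j$ for the corresponding functions of the single variable $S_j$.

\subsection{The evaluation problem}

Fix the law of a positive sequence $(S_j)_{j\ge1}$, so that the model is defined for every $d$. The \emph{evaluation problem} takes as input a count matrix $A$, an integer $b$ and a prior $q_M$. It asks for a rational number within $2^{-b}$ of $\Pi(A)$. The prior is either a point mass at $m$, or the shifted Poisson law $\Pois(\Lambda)$ of the HMFM, $q_M(m)=e^{-\Lambda}\Lambda^{m-1}/(m-1)!$, with $\Lambda$ rational. Polynomial time means time polynomial in $n$, in $b$, and in $m$ or in the value and bit length of $\Lambda$. Note that $d,K\le n$.

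An algorithm needs access to the scalar laws involved. We call a positive variable $\xi$ \emph{explicit} if $\E[\xi^\eta+\xi^{-\eta}]<\infty$ for some $\eta>0$, and if $\E[\xi^ae^{-z\xi}]$ can be computed within $2^{-b}$ in time polynomial in the integer $a\ge0$, in $b$ and in the bit length of the rational $z>0$. Positive rational constants and gamma variables with rational parameters are explicit.

\section{Distributional results}\label{sec:results}

The first result extends Theorem 1 of Colombi et al.\ (2023). We write $(x)_a$ for the rising factorial.

\begin{theorem}[pEPPF]\label{thm:peppf}
For every $H$ and $q_M$,
\begin{equation}\label{eq:general}
\Pi(A)=\int_{(0,\infty)^d}\Psi_K(\psi(\bm u))\prod_{k=1}^K\kappa(\bm u,\bm a_k)\prod_{j=1}^d\frac{u_j^{n_j-1}}{\Gamma(n_j)}\dd\bm u .
\end{equation}
In class {\rm(I)},
\begin{equation}\label{eq:I}
\Pi(A)=\sum_{m\ge K}q_M(m)\frac{m!}{(m-K)!}\prod_{j=1}^d\int_0^\infty\frac{z^{n_j-1}}{\Gamma(n_j)}\,\psi_j(z)^{m-K}\prod_{k=1}^K\kappa_j(z,n_{j,k})\dd z .
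\end{equation}
In classes {\rm(G)} and {\rm(E)},
\begin{equation}\label{eq:GE}
\Pi(A)=\int_0^\infty\rho(z)\,\Psi_K\bigl(\E e^{-z\xi}\bigr)\prod_{k=1}^K\E\bigl[p_{\bm a_k}(\xi)e^{-z\xi}\bigr]\dd z ,
\end{equation}
where $p_{\bm a}(x)=\prod_j(\gamma_jx)_{a_j}$ in class {\rm(G)}, $p_{\bm a}(x)=x^{a_1+\dots+a_d}$ in class {\rm(E)}, and $\rho$ is the exponential polynomial with Laplace transform $1/p_{\bm n}$.

In all three classes the evaluation problem is solvable in polynomial time, provided that $\xi$ is explicit or, in class {\rm(I)}, that the $S_j$ are explicit uniformly in $j$. In class {\rm(G)} the $\gamma_j$ are taken to be rational and supplied with the input.
\end{theorem}

Case (E) of \eqref{eq:GE} is the formula of Argiento and De Iorio (2022) for the pooled sample. Case (G) uses the same property of a random gamma shape as Catalano and Del Sole (2025).

For the converse we take $(S_j)_{j\ge1}$ to be exchangeable, as is usual in a hierarchical model. By de Finetti's theorem, the $S_j$ are then i.i.d.\ given a random probability measure $F$ on $(0,\infty)$. We assume the following.
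\begin{itemize}
\item[(T)] For some $C$ we have $\|S_1\|_p\le Cp^C$ for all $p\ge1$, and $F$ is almost surely determined by its moments among laws on $[0,\infty)$.
\end{itemize}
Both parts follow from Hardy's condition $\E\exp(c\sqrt{S_1})<\infty$ for some $c>0$; see Stoyanov and Lin (2013). Thus (T) holds for bounded weights, for weights with an exponential moment, and for products of two variables with exponential moments.

\begin{theorem}[Completeness of the three classes]\label{thm:hard}
Let $(S_j)_{j\ge1}$ be positive and exchangeable, and assume {\rm(T)}. Suppose that it is not an i.i.d.\ sequence, not a conditionally i.i.d.\ $\Ga(\xi,\beta)$ sequence with constant $\beta$, and not a sequence of equal variables. Then the evaluation problem is \#P-hard under polynomial-time Turing reductions.

This holds for point mass priors alone and for shifted Poisson priors alone. It remains true when every group has at most six observations and every cluster has at most sixteen.
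\end{theorem}

A polynomial-time algorithm for a \#P-hard problem would imply $\mathrm P=\mathrm{NP}$. Barring this, no series, recursion or change of variables can make \eqref{eq:general} efficiently computable for even one further exchangeable law satisfying (T).

\section{Consequences and approximate evaluation}\label{sec:conseq}

\subsection{Compound weights and predictive distributions}

The extension proposed by Colombi et al.\ (2023) falls on the hard side.

\begin{corollary}[Compound weights]\label{cor:compound}
Let $S_j=\xi W_j$, where $\xi,W_1,W_2,\dots$ are independent, positive and nondegenerate, and the $W_j$ are identically distributed. Under {\rm(T)}, the evaluation problem is \#P-hard even with three observations per group. In particular, this is so when $\xi$ and the $W_j$ are gamma variables.
\end{corollary}

Thus a shared shape preserves the tractability of the HMFM, while a shared scale destroys it.

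The dichotomy also governs prediction. For an exchangeable law, choose $C$ with $\P(1/C\le S_1\le C)\ge1/2$. By Jensen's inequality all $dm$ weights lie in $[1/C,C]$ with probability at least $2^{-dm}$, so
\begin{equation}\label{eq:lower}
Z_m(A)\ge 2^{-dm}(C^2m)^{-n}.
\end{equation}
Absolute and relative precision are therefore polynomially equivalent. Each predictive probability is a ratio of two values of $\Pi$, and $\Pi(A)$ is a product of $n$ predictive probabilities. Hence computing predictive probabilities to $b$ digits is polynomially equivalent to the evaluation problem.

\subsection{Approximation}

Theorem~\ref{thm:hard} concerns algorithms whose cost is polynomial in the number of digits. If we ask only for a few digits, the hard laws do not all behave alike.

\begin{theorem}[Approximation]\label{thm:approx}
\begin{itemize}
\item[(i)] For compound gamma weights with fixed rational parameters, a randomized algorithm estimates $\Pi(A)$ within relative error $\varepsilon$, with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$.
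\item[(ii)] There is an exchangeable law with values in $\{1,2,3,5,6,10\}$ such that, for the fixed prior $M\sim\Pois(1)$, approximating $\Pi(A)$ within a factor $2^K$ is NP-hard.
\end{itemize}
\end{theorem}

Part (i) is an application of log-concave integration. In part (ii) the unobserved total mass of each group acts as a hidden unit of a restricted Boltzmann machine, a model whose hardness was studied by Long and Servedio (2010).

\section{Discussion}\label{sec:disc}

We have determined, under (T), which exchangeable weight laws can have an efficiently computable pEPPF. Between independence and complete pooling, the only possibility is the gamma law with a shared random shape. This singles out class (G) as the way to share cluster sizes across groups while keeping the exact calculations available for the HMFM.

Three questions remain open. First, we have not removed condition (T). The proof expands Laplace transforms at the origin, so it does not reach weights with power-law tails. Second, Theorem~\ref{thm:hard} treats $m$ or $\Lambda$ as part of the input, and we prove hardness for a single fixed $q_M$ only for the law in Theorem~\ref{thm:approx}(ii). Third, Theorem~\ref{thm:approx} shows that approximate evaluation needs a different classification, which we do not have.

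\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand\thesection{S\arabic{section}}
\renewcommand\theequation{S\arabic{equation}}
\begin{center}\LARGE Supplementary materials\end{center}

\section{Auxiliary results}

\subsection{A quadrature rule}

\begin{lemma}\label{lem:quad}
Let $p(x)=\prod_{l=1}^n(x+c_l)$ with rational $c_l\ge0$ and $c_1=0$, and let $\rho$ have Laplace transform $1/p$. For every integer $B\ge1$ there are integers $I,J$, polynomial in $n$, $B$ and the bit length of the $c_l$, with the following property. If $z_i=(1+1/J)^i$, $\delta=\log(1+1/J)$ and
\[
f(x)=\delta\sum_{|i|\le I}z_i\rho(z_i)e^{-z_ix},
\]
then $0\le p(x)f(x)\le2^n$ for all $x>0$, and $|p(x)f(x)-1|\le2^{-B}$ whenever $|\log x|\le B$.
\end{lemma}

\begin{proof}
The function $\rho$ is the convolution of the functions $e^{-c_lz}$ on $(0,\infty)$. It is nonnegative, and it is nondecreasing because $c_1=0$. Writing the convolution as an integral over a simplex shows that $\rho$ is entire, with $|\rho(z)|\le|z|^{n-1}/(n-1)!$ for $\operatorname{Re}z\ge0$.

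Since $\delta z_i\le z_{i+1}-z_i$ and $z_{i+1}\le2z_i$,
\[
f(x)\le\int_0^\infty\rho(z)e^{-zx/2}\dd z=\frac1{p(x/2)}\le\frac{2^n}{p(x)} .
\]

Next, $f(x)$ is a truncated trapezoidal sum for $1/p(x)=\int_{\mathbb R}w(t)\dd t$, where $w(t)=e^t\rho(e^t)\exp(-xe^t)$. On the strip $|\operatorname{Im}t|\le\pi/3$,
\[
|w(t)|\le\exp\bigl(n\operatorname{Re}t-xe^{\operatorname{Re}t}/2\bigr)/(n-1)! ,
\]
so $w$ decays uniformly there and its integral in modulus along each horizontal line is at most $(2/x)^n$. By Theorem 5.1 of Trefethen and Weideman (2014), the untruncated sum has error at most $2(2/x)^n/(e^{2\pi^2/(3\delta)}-1)$. For $|\log x|\le B$, both $p(x)$ and $(2/x)^n$ are at most the exponential of a polynomial in the stated quantities. A polynomial $J$ therefore makes the relative error at most $2^{-B-1}$. By the displayed bound on $w$, a polynomial $I$ does the same for the omitted terms.
\end{proof}

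\subsection{A characterization of the three classes}

Assume exchangeability and (T). Let $\mu_p=\mu_p(F)$ be the $p$-th moment of $F$, which is almost surely finite and positive. Every polynomial in these moments is integrable, because $\E\prod_l\mu_{p_l}=\E\prod_lS_l^{p_l}$. Define the formal power series
\[
\ell_\nu(u;F)=\sum_{p\ge0}\mu_{\nu+p}\frac{(-u)^p}{p!},\qquad
h_\nu(u;F)=\frac{\ell_\nu(u;F)}{\mu_\nu\,\ell_0(u;F)} .
\]
The constant term of $h_\nu$ is $1$, and each coefficient of $\mu_\nu h_\nu$ is a polynomial in the moments.

\begin{lemma}\label{lem:char}
If all coefficients of $h_1$ and $h_2$ are almost surely constant, then one of the following holds almost surely: $F$ equals a fixed law; $F=\Ga(\xi,\beta)$ with $\beta$ constant; or $F$ is a point mass.
\end{lemma}

\begin{proof}
We have $\ell_1=-\ell_0'$ and $\ell_2=\ell_0''$. Hence
\begin{equation}\label{eq:ode}
\ell_0'=-\mu_1h_1\ell_0,\qquad \mu_2h_2=\mu_1^2h_1^2-\mu_1h_1' .
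\end{equation}
If $\mu_1$ is almost surely constant, the first equation determines $\ell_0$. All moments of $F$ are then constant, and $F$ is a fixed law by (T).

Otherwise the second equation holds for two different positive values of $\mu_1$. Solving these two linear equations shows that $h_1^2$ and $h_1'$ are both constant multiples of $h_2$. Thus $h_1'=-\theta h_1^2$ for a constant $\theta$, that is, $h_1=(1+\theta u)^{-1}$. The constant terms in \eqref{eq:ode} give $\mu_2-\mu_1^2=\theta\mu_1$, so $\theta\ge0$. If $\theta=0$, then $F$ is a point mass. If $\theta>0$, then $\ell_0=(1+\theta u)^{-\mu_1/\theta}$, and $F=\Ga(\mu_1/\theta,1/\theta)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:peppf}}

Insert $T_j^{-n_j}=\int_0^\infty u^{n_j-1}e^{-uT_j}\dd u/\Gamma(n_j)$ into \eqref{eq:Z}. Tonelli's theorem and independence across components give
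\begin{equation}\label{eq:Zint}
Z_m(A)=\int_{(0,\infty)^d}\psi(\bm u)^{m-K}\prod_{k=1}^K\kappa(\bm u,\bm a_k)\prod_{j=1}^d\frac{u_j^{n_j-1}}{\Gamma(n_j)}\dd\bm u .
\end{equation}
Summing over $m$ proves \eqref{eq:general}. In class (I) the integral \eqref{eq:Zint} factorizes over $j$, which proves \eqref{eq:I}.

In classes (G) and (E), let $\xi_k$ be the variable attached to component $k$, and put $\Xi=\xi_1+\dots+\xi_m$ and $Y=\prod_{k\le K}p_{\bm a_k}(\xi_k)$. Then
\begin{equation}\label{eq:ratio}
Z_m(A)=\E[Y/p_{\bm n}(\Xi)],\qquad 0\le Y\le p_{\bm n}(\Xi).
\end{equation}
In class (E) this is the definition of $Z_m$. In class (G) it is the formula for Dirichlet moments, since given the $\xi_k$ the normalized weight vectors of the groups are independent $\operatorname{Dir}(\gamma_j\xi_1,\dots,\gamma_j\xi_m)$. Write $1/p_{\bm n}(\Xi)=\int_0^\infty\rho(z)e^{-z\Xi}\dd z$ and use
\begin{equation}\label{eq:factor}
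\E[Ye^{-z\Xi}]=\bigl(\E e^{-z\xi}\bigr)^{m-K}\prod_{k\le K}\E\bigl[p_{\bm a_k}(\xi)e^{-z\xi}\bigr].
\end{equation}
Summing over $m$ proves \eqref{eq:GE}.

For the algorithm, apply Lemma~\ref{lem:quad} to $p_{\bm n}$, rescaling to account for its leading coefficient. By \eqref{eq:ratio} and Markov's inequality,
\[
\bigl|\E[Yf(\Xi)]-Z_m(A)\bigr|\le2^{-B}+2^n\,\P(|\log\Xi|>B)\le2^{-B}+C\,2^nm^{1+\eta}e^{-\eta B}.
\]
The quantity $\E[Yf(\Xi)]$ is a sum of polynomially many terms \eqref{eq:factor}, at rational nodes of polynomial length. The values $\rho(z_i)$ are obtained from the partial fraction expansion of $1/p_{\bm n}$ over the rationals. All the numbers involved are at most exponential in a polynomial of the input size, so polynomial working precision suffices. Hence $Z_m(A)$ can be computed to polynomially many digits in polynomial time.

In class (I), each of the $d$ integrals in \eqref{eq:I} is an instance of class (E) with one group. Finally, the pEPPF given $M=m$ is at most one, so a Poisson prior can be truncated at $m=O(\Lambda+b+1)$ with error at most $2^{-b-1}$. \qed

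\subsection{Proof of Theorem \ref{thm:hard}}

Let $\PM(G)$ be the number of perfect matchings of a graph $G$. Computing $\PM(G)$ for $3$-regular graphs is \#P-hard (Dagum and Luby, 1992). Since $\PM$ is multiplicative over components, we may take $G$ connected, with $N$ vertices and $N$ large. We construct two count matrices, show that $\PM(G)$ is proportional to the leading asymptotic coefficient of the difference of their probabilities, and recover that coefficient from polynomially many evaluations.

Rescaling the weights does not change $\Pi$, so assume $\E S_1=1$. By Lemma~\ref{lem:char}, there is $\nu\in\{1,2\}$ for which $h_\nu$ has a nonconstant coefficient. Let $i\ge1$ be the first such index, and write
\begin{equation}\label{eq:h}
h_\nu(u;F)=\bar h(u)+y(F)u^i+\text{terms of higher degree}.
\end{equation}
Here $\bar h$ is a deterministic polynomial of degree less than $i$, $\bar h(0)=1$, and $y(F)$ is not almost surely constant. Below, $C$ denotes constants that depend only on the law of the weights.

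\paragraph{The two partitions.}
Let $E(v)$ be the set of three edges at the vertex $v$. A \emph{half-edge} is a pair $(v,x)$ with $x\in E(v)$; there are $3N$ of them.
\begin{itemize}
\item The groups are the triples $(v,e,\alpha)$, where $v$ is a vertex, $e\in E(v)$, and $\alpha\in\Z_2^{E(v)}$ has coordinate sum zero. Thus $d=12N$.
\item The clusters are the triples $(x,s,\epsilon)$, where $x$ is an edge, $s\in\{0,1\}$ and $\epsilon\in\Z_2$. Thus $K=6N$.
\end{itemize}
Let $\sigma=(\sigma_{v,x})$ assign an element of $\Z_2$ to each half-edge. In the matrix $A^\sigma$, row $(v,e,\alpha)$ has the entry $\nu$ in the three columns
\[
\bigl(x,\ \mathbb I\{x=e\},\ \alpha_x+\sigma_{v,x}\bigr),\qquad x\in E(v),
\]
and zeros elsewhere. Every group has $3\nu\le6$ observations, and $n=36\nu N$. For every $\sigma$, column $(x,s,\epsilon)$ has $D_s$ nonzero entries, where $D_1=4$ and $D_0=8$. In particular, clusters have at most sixteen observations.

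Flipping $\sigma$ on two half-edges at the same vertex permutes the rows of $A^\sigma$, by translating $\alpha$. Flipping $\sigma$ on the two halves of an edge permutes the columns, by translating $\epsilon$. As $G$ is connected, these moves generate all flips of an even number of half-edges. The weights are exchangeable across groups and across components, so $Z_m(A^\sigma)$ depends only on the parity $|\sigma|$ of $\sum\sigma_{v,x}$. Choose a matrix of each parity and, for integers $r\ge1$, put
\begin{equation}\label{eq:Delta}
\Delta(r)=Z_{K+r}(A^{\rm even})-Z_{K+r}(A^{\rm odd})=2^{1-3N}\sum_\sigma(-1)^{|\sigma|}Z_{K+r}(A^\sigma).
\end{equation}
The first expression needs only two evaluations. The second is used for the analysis. Set $t=3iN$.

\begin{lemma}\label{lem:limit}
There is $c>0$, depending only on the law of the weights, such that for every connected $3$-regular graph $G$ on $N$ vertices,
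\[
\lim_{r\to\infty}r^{n+t}\Delta(r)=2c^N\PM(G).
\]
\end{lemma}

\begin{proof}
Let $\Phi_\sigma(\bm u)$ be the product of $\kappa(\bm u,\bm a)$ over the columns $\bm a$ of $A^\sigma$, and let $\Phi=2^{1-3N}\sum_\sigma(-1)^{|\sigma|}\Phi_\sigma$. These functions have bounded derivatives of every order on $[0,\infty)^d$.

\emph{Step 1: the Taylor series of $\Phi$.} Attach an independent copy $F_k$ of $F$ to each cluster $k$. The Taylor series of $\Phi_\sigma$ at zero is the coefficientwise expectation of $\prod_{j,k}\ell_{n_{j,k}}(u_j;F_k)$. Use $\ell_\nu=\mu_\nu\ell_0h_\nu$ for every nonzero entry, and collect the factors $h_\nu$ by half-edge. This product becomes
\[
\prod_{j,k}\ell_0(u_j;F_k)\prod_{x,s,\epsilon}\mu_\nu(F_{x,s,\epsilon})^{D_s}\prod_{(v,x)}\phi_{v,x}^{\sigma_{v,x}},
\qquad
\phi_{v,x}^{\epsilon}=\prod_{e,\alpha}h_\nu\bigl(u_{v,e,\alpha};F_{x,\mathbb I\{x=e\},\alpha_x+\epsilon}\bigr),
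\]
where the superscript of $\phi$ is an index. Only the last product depends on $\sigma$, and the signed sum over $\sigma$ replaces it by $\prod_{(v,x)}(\phi^0_{v,x}-\phi^1_{v,x})$.

By \eqref{eq:h}, the series $\phi^0_{v,x}-\phi^1_{v,x}$ has no terms of degree less than $i$. Its part of degree $i$ is $\sum_{e\in E(v)}X_{v,e,x}B_{x,\mathbb I\{x=e\}}$, where
\[
X_{v,e,x}=\sum_\alpha(-1)^{\alpha_x}u_{v,e,\alpha}^i,\qquad B_{x,s}=y(F_{x,s,0})-y(F_{x,s,1}).
\]
Hence the Taylor series of $\Phi$ has no terms of degree less than $t$, and its part of degree $t$ is
\begin{equation}\label{eq:top}
\Phi^{[t]}(\bm u)=2^{1-3N}\bigl(\E\mu_\nu^4\;\E\mu_\nu^8\bigr)^{3N}\,
\widetilde\E\prod_{(v,x)}\ \sum_{e\in E(v)}X_{v,e,x}B_{x,\mathbb I\{x=e\}} .
\end{equation}
Under $\widetilde\E$ the $F_{x,s,\epsilon}$ are independent, and each has the law of $F$ reweighted by $\mu_\nu^{D_s}$. This law is equivalent to that of $F$. Moreover $y$ is square integrable under it, since $\mu_\nu y$ is a polynomial in the moments and $D_s\ge2$. So the $B_{x,s}$ are independent and centred, with variances $V_s\in(0,\infty)$ that depend only on $s$.

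\emph{Step 2: passage to the limit.} By \eqref{eq:Zint} and \eqref{eq:Delta},
\[
\Delta(r)=\int\psi(\bm u)^r\,\Phi(\bm u)\prod_j\frac{u_j^{3\nu-1}}{\Gamma(3\nu)}\dd\bm u .
\]
Let $\lambda=\E e^{-S_1}<1$. Where $|\bm u|_\infty>1$ we have $\psi\le\lambda$. Since $Z_K(A^\sigma)\le1$, this region contributes at most $2\lambda^r$ in absolute value. Where $|\bm u|_\infty\le1$, convexity gives
\[
\psi(\bm u)\le\E e^{-|\bm u|_\infty S_1}\le1-(1-\lambda)|\bm u|_\infty ,
\]
and Taylor's theorem gives $\Phi(\bm u)=\Phi^{[t]}(\bm u)+O(|\bm u|_\infty^{t+1})$ for fixed $G$. Substitute $\bm u=\bm g/r$. Then $\psi(\bm g/r)^r\to\exp(-\sum_jg_j)$, and dominated convergence yields
\[
\lim_{r\to\infty}r^{n+t}\Delta(r)=\E\,\Phi^{[t]}(\bm U),
\]
where $\bm U$ has i.i.d.\ $\Ga(3\nu,1)$ coordinates.

\emph{Step 3: counting.} Evaluate \eqref{eq:top} at $\bm U$ and expand the product, so that each half-edge $(v,x)$ selects an edge $e\in E(v)$. The $X_{v,e,x}$ are centred, because $\sum_\alpha(-1)^{\alpha_x}=0$. They are independent for different pairs $(v,e)$. If the three half-edges at $v$ do not all select the same $e$, then some $e$ is selected there exactly once, and the term has expectation zero. If they all select $e$, then
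\[
\E\prod_{x\in E(v)}X_{v,e,x}=c_3\sum_\alpha(-1)^{\sum_x\alpha_x}=4c_3,
\]
where $c_3$ is the third central moment of $U_1^i$.

This moment is positive. Indeed $\E U_1^p=(3\nu)_p$, so with $\theta_l=i/(3\nu+l)$ for $0\le l<i$,
\[
\frac{c_3}{(\E U_1^i)^3}=\prod_l(1+\theta_l)(1+2\theta_l)-3\prod_l(1+\theta_l)+2
>\prod_l(1+3\theta_l)-3\prod_l(1+\theta_l)+2\ge0 .
\]
The last inequality follows by expanding the products.

In each surviving term, then, every vertex $v$ selects one edge $e_v$. An edge $x=vw$ contributes the factor $\widetilde\E[B_{x,\mathbb I\{e_v=x\}}B_{x,\mathbb I\{e_w=x\}}]$. This is $V_1$ if both endpoints select $x$, it is $V_0$ if neither does, and it is zero otherwise. The nonzero terms therefore correspond exactly to the perfect matchings of $G$. Each matching contains $N/2$ edges and omits $N$, so it contributes $(4c_3)^NV_1^{N/2}V_0^N$. The lemma follows with
$c=\tfrac12(\E\mu_\nu^4\,\E\mu_\nu^8)^3c_3V_1^{1/2}V_0$.
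\end{proof}

The next lemma supplies the uniformity in $G$ that the limit lacks. Put $R=t+N$.

\begin{lemma}\label{lem:expand}
For every $\sigma$ there is a polynomial $Q_\sigma$ of degree less than $2R$ such that
\[
\bigl|r^nZ_{K+r}(A^\sigma)-Q_\sigma(1/r)\bigr|\le N^{CN}r^{-R}\qquad\text{for all integers }r\ge1 .
\]
\end{lemma}

\begin{proof}
Take $M=K+r$. Put $Y=\prod_{j,k}S_{j,k}^{n_{j,k}}$, $\zeta_j=(T_j-r)/r$ and $\zeta_*=\max_j|\zeta_j|$. Then
\[
r^nZ_{K+r}(A^\sigma)=\E[Yg(\bm\zeta)],\qquad g(\bm\zeta)=\prod_j(1+\zeta_j)^{-n_j},\qquad Yg(\bm\zeta)\le r^n .
\]
Let $g_R$ be the Taylor polynomial of $g$ at zero, with all terms of total degree less than $2R$. We have
\[
T_j-r=\sum_{k\le K}S_{j,k}+\sum_{K<k\le K+r}(S_{j,k}-1).
\]
The second sums are the coordinates of a sum of $r$ i.i.d.\ vectors, independent of the first $K$ components and hence of $Y$. A mixed moment of order $p$ of such a sum is a polynomial in $r$ of degree at most $p$. Therefore $\E[Yg_R(\bm\zeta)]=Q_\sigma(1/r)$ for a polynomial $Q_\sigma$ of degree less than $2R$.

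The homogeneous part of $g$ of degree $p$ has modulus at most $\binom{n+p-1}{p}\zeta_*^p$, and $\sum_p\binom{n+p-1}{p}2^{-p}=2^n$. If $\zeta_*\le1/2$, this gives $|g-g_R|\le2^n(2\zeta_*)^{2R}$. If $\zeta_*>1/2$, it gives $|g_R|\le2^n(2\zeta_*)^{2R}$. In the latter case the same bound holds for $g$, unless some $T_j<r/2$. Consequently
\begin{equation}\label{eq:rem}
\bigl|r^nZ_{K+r}(A^\sigma)-Q_\sigma(1/r)\bigr|\le2^{n+1}\E\bigl[Y(2\zeta_*)^{2R}\bigr]+d\,r^n\,\P(T_1<r/2).
\end{equation}

Each of $n,d,K,R$ is at most $CN$. By H\"older's inequality and (T), $\|Y\|_2\le\|S_1\|_{2n}^n\le N^{CN}$. The Marcinkiewicz--Zygmund inequality gives
\[
\|T_j-r\|_{4R}\le\bigl(K+C\sqrt{Rr}\bigr)\|S_1\|_{4R},
\]
so $\|\zeta_*\|_{4R}\le N^Cr^{-1/2}$. By the Cauchy--Schwarz inequality, the first term in \eqref{eq:rem} is at most $N^{CN}r^{-R}$. The weights are nonnegative with mean one, so Chernoff's bound gives $\P(T_1<r/2)\le e^{-r/C}$. Since $\sup_{r\ge1}r^{n+R}e^{-r/C}=N^{O(N)}$, the second term has a bound of the same form.
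\end{proof}

\paragraph{The reduction for point mass priors.}
By Lemma~\ref{lem:expand}, $r^n\Delta(r)$ is within $N^{CN}r^{-R}$ of a polynomial in $1/r$. Since $R>t$, Lemma~\ref{lem:limit} shows that the coefficients of this polynomial vanish below degree $t$, and that the coefficient of degree $t$ is $2c^N\PM(G)$. So there is a polynomial $Q$ of degree less than $2R$ with
\[
Q(0)=2c^N\PM(G),\qquad\bigl|r^{n+t}\Delta(r)-Q(1/r)\bigr|\le(N^C/r)^N\quad(r\ge1).
\]
For any positive integer $r_0$, Lagrange interpolation gives
\[
Q(0)=\sum_{l=1}^{2R}\omega_l\,Q\Bigl(\frac1{lr_0}\Bigr),\qquad
\omega_l=\prod_{\substack{1\le l'\le2R\\ l'\ne l}}\frac{l}{l-l'},\qquad\sum_l|\omega_l|\le(2R)^{2R}\le N^{CN}.
\]
Take $r_0=N^{C'}$ with a sufficiently large fixed integer $C'$. Then
\[
\Bigl|\sum_{l=1}^{2R}\omega_l\,(lr_0)^{n+t}\Delta(lr_0)-2c^N\PM(G)\Bigr|\le N^{-N}.
\]
Under the point mass at $K+r$, we have $\Pi=Z_{K+r}\,(K+r)!/r!$. Thus $4R$ calls to the evaluation problem, each with polynomial $m$ and $b=O(N\log N)$, determine $2c^N\PM(G)$ within $2N^{-N}$.

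The number $c$ need not be known. Run the same procedure on the prism $G_0$, the Cartesian product of a cycle of length $N/2$ with an edge. This graph is connected and $3$-regular, and $\PM(G_0)\ge1$ is computable in polynomial time by a transfer matrix. Both matching counts are at most $3^N$. Hence the ratio of the two outputs, multiplied by $\PM(G_0)$, differs from $\PM(G)$ by $O((3/(cN))^N)$. For large $N$, rounding gives $\PM(G)$. The reduction depends on the weight law only through finitely many integer constants.

\paragraph{The reduction for Poisson priors.}
Let $\Pi_m\in[0,1]$ be the pEPPF of $A$ given $M=m$, with $\Pi_m=0$ for $m<K$. Under $\Pois(\Lambda)$,
\[
f(\Lambda):=e^\Lambda\Pi(A)=\sum_{l\ge0}\Pi_{l+1}\frac{\Lambda^l}{l!}.
\]
By the mean value theorem for finite differences,
\[
\delta^{-l}\sum_{p=0}^l(-1)^{l-p}\binom lp f\bigl((p+1)\delta\bigr)=f^{(l)}(z)\quad\text{for some }z\in[\delta,(l+1)\delta].
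\]
Also $|f^{(l)}(z)-\Pi_{l+1}|\le e^z-1$. Taking $l=m-1$ and $\delta=2^{-b-2}/m$, we obtain $\Pi_m$ within $2^{-b}$ from $m$ Poisson evaluations of polynomial precision, all for the same matrix $A$. This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:compound}}

The coefficient of $u$ in $h_1$ is $-(\mu_2-\mu_1^2)/\mu_1$. For compound weights it equals $-\xi\operatorname{Var}(W_1)/\E W_1$, which is not constant. The preceding proof therefore applies with $\nu=i=1$, and every group has three observations. For gamma factors, Hardy's condition follows from $\sqrt{\xi W_1}\le(\xi+W_1)/2$. \qed

\subsection{Proof of Theorem \ref{thm:approx}}

(i) Write $Z_m(A)$ as an integral over the $m(d+1)$ variables $\log\xi_k$ and $\log W_{j,k}$. The logarithm of a gamma variable has a log-concave density. The function
\[
\log\frac{S_{j,k}}{T_j}=\log\xi_k+\log W_{j,k}-\log\sum_{l=1}^m\exp(\log\xi_l+\log W_{j,l})
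\]
is concave in these variables. Hence the integrand is log-concave.

Restrict each variable to $[-B,\log B]$. This changes the integral by at most $Cm(d+1)e^{-B/C}$. By \eqref{eq:lower}, the change is at most $\varepsilon Z_m(A)/4$ for a polynomial $B$. On this cube the logarithm of the integrand is computable in polynomial time and has a polynomial Lipschitz constant.

The algorithm of Applegate and Kannan (1991) integrates a positive log-concave function over a cube within relative error $\varepsilon$. Its cost is polynomial in the dimension, the side length, the Lipschitz constant of the logarithm and $1/\varepsilon$. This proves the claim for point mass priors. For a Poisson prior, \eqref{eq:lower} allows us to truncate \eqref{eq:Z} after polynomially many terms with relative error at most $\varepsilon/4$. We estimate each of these positive terms, taking medians of repeated runs to control the total failure probability.

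\medskip\noindent(ii) Let $F$ equal $F_+$ or $F_-$, each with probability $1/2$, where
\[
\begin{array}{c|cccccc}
s&1&2&3&6&5&10\\\hline
8F_+(\{s\})&1&1&2&1&1&2\\
8F_-(\{s\})&1&1&1&2&2&1
\end{array}
\]
We reduce from the maximum cut problem for simple graphs, which is NP-hard (Garey et al., 1976). Take a graph with at least one edge and with $K$ vertices, $K$ large. Its vertices are the clusters. For each edge $kl$, with $k<l$, create $20K$ groups with count vector $K^5\bm s$, where $s_k=3$, $s_l=5$ and all other entries of $\bm s$ are $1$. Then $d\le10K^3$ and $n$ is polynomial in $K$. Put $\bm\pi=\bm s/(K+6)$ and $L=\prod_h\pi_h^{K^5s_h}$. The number $L$ is the same for all groups.

Given $M=m$ and normalized weights $\bm\pi'$, such a group contributes to \eqref{eq:Z} the factor
\[
L\exp\bigl\{-K^5(K+6)\operatorname{KL}(\bm\pi\,\|\,\bm\pi')\bigr\},
\]
where $\bm\pi$ is padded with zeros. If $\bm\pi'\ne\bm\pi$, then $\|\bm\pi-\bm\pi'\|_1\ge1/(30K^2)$. For $m=K$, this holds because the entries are fractions with denominators at most $3K$ and $10K$. For $m>K$, it holds because the extra components carry mass at least $1/(10K+1)$. By Pinsker's inequality, the factor is then at most $Le^{-K^2/1800}$.

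Equality $\bm\pi'=\bm\pi$ requires $m=K$ and unnormalized weights equal to $\bm s$ or $2\bm s$. Let $\chi\in\{+,-\}^K$ record which of $F_\pm$ is attached to each component. By the table, given $\chi$ this event has probability $8^{-K}(4+\mathbb I\{\chi_k\ne\chi_l\})$. The groups are independent given $\chi$. For $\Pois(1)$ we have $q_M(K)K!=K/e$ and $\Psi_K(1)=K+1$. Since $d\,8^Ke^{-K^2/1800}\to0$, it follows that, uniformly over graphs,
\[
\Pi(A)=(1+o(1))\,\frac Ke\,\bigl(4L\,8^{-K}\bigr)^d\,2^{-K}\sum_\chi(5/4)^{20K\operatorname{cut}(\chi)} ,
\]
where $\operatorname{cut}(\chi)$ counts the edges whose endpoints have different signs.

The sum lies between its largest term and $2^K$ times that term. An estimate of $\Pi(A)$ within a factor $2^K$ thus determines $20K\log(5/4)\max_\chi\operatorname{cut}(\chi)$ within $2K\log2+o(1)$. This error is less than $10K\log(5/4)$, so rounding gives the maximum cut. \qed

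\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Applegate, D. and Kannan, R. (1991). Sampling and integration of near log-concave functions. In \emph{Proceedings of the 23rd ACM Symposium on Theory of Computing}, 156--163.
\item Argiento, R. and De Iorio, M. (2022). Is infinity that far? A Bayesian nonparametric perspective of finite mixture models. \emph{Annals of Statistics}, 50, 2641--2663.
\item Bulatov, A. and Grohe, M. (2005). The complexity of partition functions. \emph{Theoretical Computer Science}, 348, 148--186.
\item Cai, J.-Y., F\"urer, M. and Immerman, N. (1992). An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 12, 389--410.
\item Camerlenghi, F., Lijoi, A., Orbanz, P. and Pr\"unster, I. (2019). Distribution theory for hierarchical processes. \emph{Annals of Statistics}, 47, 67--92.
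\item Catalano, M. and Del Sole, C. (2025). Hierarchical random measures without tables. arXiv:2505.02653.
\item Colombi, A., Argiento, R., Camerlenghi, F. and Paci, L. (2023). Hierarchical mixture of finite mixtures. arXiv:2310.20376.
\item Colombi, A., Argiento, R., Camerlenghi, F. and Paci, L. (2025). Bayesian discovery of species in multiple areas. arXiv:2502.04122.
\item Curticapean, R. (2024). Count on CFI graphs for \#P-hardness. In \emph{Proceedings of the ACM--SIAM Symposium on Discrete Algorithms}.
\item Dagum, P. and Luby, M. (1992). Approximating the permanent of graphs with large factors. \emph{Theoretical Computer Science}, 102, 283--305.
\item Franzolini, B., Lijoi, A., Pr\"unster, I. and Rebaudo, G. (2025). Multivariate species sampling models. arXiv:2503.24004.
\item Garey, M. R., Johnson, D. S. and Stockmeyer, L. (1976). Some simplified NP-complete graph problems. \emph{Theoretical Computer Science}, 1, 237--267.
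\item Griffin, J. E. and Leisen, F. (2017). Compound random measures and their use in Bayesian non-parametrics. \emph{Journal of the Royal Statistical Society, Series B}, 79, 525--545.
\item James, L. F., Lijoi, A. and Pr\"unster, I. (2009). Posterior analysis for normalized random measures with independent increments. \emph{Scandinavian Journal of Statistics}, 36, 76--97.
\item Long, P. M. and Servedio, R. A. (2010). Restricted Boltzmann machines are hard to approximately evaluate or simulate. In \emph{Proceedings of the 27th International Conference on Machine Learning}.
\item Stoyanov, J. and Lin, G. D. (2013). Hardy's condition in the moment problem for probability distributions. \emph{Theory of Probability and Its Applications}, 57, 699--708.
\item Trefethen, L. N. and Weideman, J. A. C. (2014). The exponentially convergent trapezoidal rule. \emph{SIAM Review}, 56, 385--458.
\end{list}

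\end{document}
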